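# The exact existence threshold for NLS ground states on a hybrid plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adami, Boni, Carlone and Tentarelli proved that the subcritical NLS energy on a half-line attached to a plane has a ground state if and only if some state reaches the energy of the line soliton. We reduce the minimization exactly, for all powers $p,r>2$, to a problem in three real variables. This gives the exact existence threshold in the junction parameters, and it covers the mass-critical powers. We deduce that the previously known bounds on the threshold are never sharp for positive coupling, and we obtain a closed formula on an open set of parameters when $p\le r$. We also settle the resonant case $r=(6p-4)/(p+2)$. Finally, we show that the set of masses without ground states is an interval in two ranges of powers, but can be disconnected.

## 1. Setting and previous results

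Let $\gamma_E$ be Euler's constant and $K_0$ the Macdonald function. For $\lambda>0$ put
$$G_\lambda=\tfrac1{2\pi}K_0(\sqrt\lambda\,|\cdot|),\qquad G=G_1,\qquad \vartheta(\lambda)=\tfrac1{2\pi}\big(\gamma_E+\log(\sqrt\lambda/2)\big).$$
A state is a pair $U=(u,v)$ with $u\in H^1(\mathbb R^+)$ and $v=\phi_\lambda+qG_\lambda$, where $\phi_\lambda\in H^1(\mathbb R^2)$ and $q\in\mathbb C$. The charge $q$ and the form
$$B(v)=\|\nabla\phi_\lambda\|_2^2+\lambda\|\phi_\lambda\|_2^2-\lambda\|v\|_2^2+\vartheta(\lambda)|q|^2$$
do not depend on $\lambda$ [1, §2.1]. For $\alpha,\rho\in\mathbb R$, $\beta\ge0$ and $p,r>2$, set
$$Q(U)=\|u'\|_2^2+B(v)+\alpha|u(0)|^2+\rho|q|^2-2\beta\operatorname{Re}\big(q\overline{u(0)}\big),$$
$$E(U)=\tfrac12Q(U)-\tfrac1p\|u\|_p^p-\tfrac1r\|v\|_r^r .$$
Let $\mathcal D_\mu$ be the set of states with $\|u\|_2^2+\|v\|_2^2=\mu>0$, and let $\mathcal E(\mu)=\inf_{\mathcal D_\mu}E$. A *ground state* is a minimizer.

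To my knowledge, the best previous results are those of [1]. They assume $p<6$ and $r<4$. Write the energies of the free solitons of mass $\mu$ on $\mathbb R$ and on $\mathbb R^2$ as
$$-e_1=-\theta_p\,\mu^{\frac{p+2}{6-p}},\qquad -e_2=-\tau_r\,\mu^{\frac2{4-r}}.$$
The two exponents agree when $r=r^\star:=\frac{6p-4}{p+2}$. The following is proved in [1].

* A ground state exists if and only if $E(W)\le-e_1$ for some $W\in\mathcal D_\mu$ (Theorem 1). This holds if $e_2\ge e_1$. It also holds if $\alpha<\alpha_p(\mu)$, where $\alpha_p(\mu)$ is the half-line threshold of Boni and Carlone [4], and it holds for small and for large masses.
* Let $r\ne r^\star$, $e_2<e_1$ and $\alpha>\alpha_p(\mu)$. There is $\rho^\star=\rho^\star(p,r,\mu)$ such that ground states exist for $\rho\le\rho^\star$ and do not exist for $\rho>\rho^\star+k^\star$, where $k^\star=\beta^2/(\alpha-\alpha_p(\mu))$ (Theorem 2).

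The range between $\rho^\star$ and $\rho^\star+k^\star$ is left open in [1]. In particular, the authors could neither decide whether $k^\star$ is optimal nor exclude that the optimal shift is sometimes zero. They also leave open the case $r=r^\star$, for lack of a comparison between $\theta_p$ and $\tau_r$. The later papers [2, 5] treat other hybrids with subcritical powers, and [2] points out that the physical power $r=4$ is not covered.

## 2. Results

Put $a=\frac{p+2}{2(p-2)}$ and $b=\frac2{r-2}$. Thus $a>1$ iff $p<6$, $b>1$ iff $r<4$, and $a=b$ iff $r=r^\star$. For $s\in[-1,1]$ and $\sigma\ge0$ define
$$f(s)=\int_{-1}^s\Big[\frac p2(1-t^2)\Big]^{\frac2{p-2}}dt,$$
$$h(\sigma)=\inf_{(\phi,q)\ne0}\frac{\|\phi\|_{H^1}^2+\sigma|q|^2}{\|\phi+qG\|_r^2},\qquad g(\sigma)=\frac{r-2}r\,h(\sigma)^{\frac r{r-2}}.$$
Let $h_\infty$ and $g_\infty$ be the same quantities with $q=0$ imposed. The function $g$ depends only on $r$. It is not given in closed form, but Lemma 7 bounds it on both sides.

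For all $p,r>2$, define $e_1,e_2\in[0,\infty]$ by
$$-2e_1=\inf_{\lambda>0}\big(f(1)\lambda^a-\lambda\mu\big),\qquad -2e_2=\inf_{\lambda>0}\big(g_\infty\lambda^b-\lambda\mu\big).\tag{1}$$
For subcritical powers this agrees with Section 1. Indeed, $f(1)\lambda^a$ and $g_\infty\lambda^b$ are twice the actions of the free solitons of frequency $\lambda$, and their $\lambda$-derivatives are the masses. For $p<6$, the frequency $\omega$ of the line soliton of mass $\mu$ is given by $\mu=af(1)\omega^{a-1}$.

For $z=(\lambda,s,\sigma)\in Z:=(0,\infty)\times[-1,1]\times[0,\infty)$, put
$$S(z)=\lambda^af(s)+\lambda^bg(\sigma),\qquad L(z)=S(z)-\lambda\mu,$$
$$x(z)=s\sqrt\lambda,\qquad y(z)=\sigma-\vartheta(\lambda),\qquad P(z)=(\alpha-x(z))_+\,(\rho-y(z))_+ ,$$
and define
$$\mathcal A=\{z\in Z:\ s<1,\ P(z)\le\beta^2\},\qquad K=\{z\in Z:\ L(z)\le-2e_1\}.$$
The set $\mathcal A$ does not depend on $p,r,\mu$. The set $K$ does not depend on $\alpha,\rho,\beta$.

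**Theorem 1 (exact reduction).** *For all $p,r>2$ and all $\alpha,\rho,\beta,\mu$,*
$$2\mathcal E(\mu)=\min\Big\{-2e_1,\ \inf_{\mathcal A}L\Big\}.$$
*A ground state exists if and only if $L(z)=2\mathcal E(\mu)$ for some $z\in\mathcal A$.*

Let $\mu_6=\sqrt3\pi/4$, which is $f(0)$ for $p=6$. Let $\mu_4$ be the mass of the planar cubic soliton, which is $g_\infty$ for $r=4$. Consider the conditions:

* **(H1)** $p<6$; or $p=6$ and $\mu<\mu_6$; or $p=6$, $\mu=\mu_6$, and either $\alpha>0$ or $\alpha=\beta=0$.
* **(H2)** $r<4$; or $r=4$ and $\mu<\mu_4$.

**Theorem 2 (complete classification).** *We have $\mathcal E(\mu)>-\infty$ if and only if (H1) and (H2) hold. Assume that they hold.*

1. *If $e_2\ge e_1$, and in particular if $p=6$, a ground state exists.*
2. *If $e_2<e_1$, then the minimum*
$$\beta_c^2:=\min_{z\in K}\,(\alpha-x(z))_+(\rho-y(z))_+\qquad(\beta_c\ge0)$$
*is attained. A ground state exists if $\beta>\beta_c$, and none exists if $\beta<\beta_c$. For $\beta=\beta_c$, one exists if and only if the minimum is attained at a point other than $z_\infty:=(\omega,1,0)$.*

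In case 2, the proof shows that $\alpha_*=\max_Kx$ and $\rho_*=\max_Ky$ exist. So $\beta_c>0$ exactly when $\alpha>\alpha_*$ and $\rho>\rho_*$. Comparison with [1] at $\beta=0$ gives $\alpha_*=\alpha_p(\mu)$ and $\rho_*=\rho^\star$ in the range treated there. In particular, ground states exist for $\alpha=\alpha_p(\mu)$ and every $\beta>0$, a case excluded in [1, Theorem 2].

**Theorem 3 (the resonant power).** *If $2<p<6$ and $r=r^\star$, then $\theta_p\ge4^{\frac{2(p-2)}{6-p}}\,\tau_r$. Hence $e_2<e_1$ for every mass, and case 2 of Theorem 2 applies.*

**Theorem 4 (the threshold in $\rho$).** *In case 2 of Theorem 2, let $\alpha>\alpha_*$ and put*
$$\rho_c=\max_{K}\Big(y+\frac{\beta^2}{\alpha-x}\Big),\qquad k^\star=\frac{\beta^2}{\alpha-\alpha_*},\qquad \rho_\infty=\frac{\beta^2}{\alpha-\sqrt\omega}-\vartheta(\omega).$$
*Ground states exist for $\rho<\rho_c$ and do not exist for $\rho>\rho_c$. The following hold, with positive constants $c_1,c_2,C$ depending only on $p,r,\mu$.*

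*(a) For every $\beta>0$ we have $\rho_*<\rho_c<\rho_*+k^\star$. Moreover,*
$$\rho_c=\rho_*+k^\star-c_1+o(1)\quad(\beta\to\infty),\qquad \rho_c=\rho_*+\frac{\beta^2}{\alpha+c_2}+o(\beta^2)\quad(\beta\to0).$$

*(b) Let $p\le r$. Then $\alpha_*=\sqrt\omega$. With $A=\alpha-\sqrt\omega$, there is $\beta_0>0$ with $\beta_0^2\le C(A+A^2)$ such that $\rho_c=\rho_\infty$ if and only if $\beta\ge\beta_0$. At $\rho=\rho_c$, a ground state exists if $\beta<\beta_0$, and none exists if $\beta>\beta_0$.*

*(c) Let $p>r$. Then $\rho_c>\rho_\infty$ for every $\beta\ge0$, and a ground state exists at $\rho=\rho_c$.*

For example, take the cubic problem $p=r=4$ with $\mu<\mu_4$, so that $\sqrt\omega=\mu/4$. For $\alpha>\mu/4$ and $\beta>\beta_0$, a ground state exists if and only if
$$\Big(\alpha-\frac\mu4\Big)\Big(\rho+\frac{\gamma_E+\log(\mu/8)}{2\pi}\Big)<\beta^2 .$$

**Theorem 5 (dependence on the mass).** *Let $2<p<6$ and $2<r<4$. For fixed $\alpha,\rho,\beta$, let $\mathcal N$ be the set of masses with no ground state.*

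*(a) If $r\le r^\star$ or $r\ge p$, then $\mathcal N$ is an interval, possibly empty.*

*(b) For each $p$, and each $r>r^\star$ sufficiently close to $r^\star$, there are $\alpha,\rho,\beta$ for which $\mathcal N$ is not an interval.*

I do not decide whether $\mathcal N$ is always an interval for the remaining $r\in(r^\star,p)$.

The passage between fixed mass and fixed frequency uses the action–energy duality of Dovetta, Serra and Tilli [7]. The new step is to apply a sharp inequality on each component, with free parameters $s$ and $\sigma$. The junction then enters only through the sign of a $2\times2$ Hermitian form.

## 3. Two sharp inequalities

We use the following identity, and its analogue with $r$ in place of $p$:
$$\max_{t\ge0}\Big(Ht^2-\frac2pt^p\Big)=\frac{p-2}pH^{\frac p{p-2}}\qquad(H\ge0).\tag{2}$$

The optimizers in the first lemma are the familiar truncated solitons (see [4]). The method of proof goes back to Sz.-Nagy [11].

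**Lemma 6.** *For $\lambda>0$, $s\in[-1,1]$ and $u\in H^1(\mathbb R^+)$,*
$$I_1(u):=\|u'\|_2^2+\lambda\|u\|_2^2+s\sqrt\lambda\,|u(0)|^2\ \ge\ \Big(\frac p{p-2}\lambda^af(s)\Big)^{\frac{p-2}p}\|u\|_p^2.\tag{3}$$
*Nonzero optimizers exist if and only if $s<1$, and each of them has $u(0)\neq0$.*

*Proof.* By scaling, take $\lambda=1$. If $s=-1$, then $I_1(u)=\|u'+u\|_2^2$, and the optimizers are the multiples of $e^{-t}$.

Now let $s>-1$, so that $I_1\ge0$, and let $u\ne0$. Put
$$W(t)=t^2-\tfrac2pt^p,\qquad J(w)=\int_0^\infty\big(|w'|^2+W(|w|)\big)+s|w(0)|^2 .$$
By (2), inequality (3) is equivalent to $\max_{t\ge0}J(tu)\ge f(s)$, with the same equality cases. Also $J(tu)\ge J(t|u|)$.

Let $m=(p/2)^{1/(p-2)}$ and $m_s=m(1-s^2)^{1/(p-2)}$. On $[0,m]$ we have $W\ge0$, and we set $\Theta(t)=2\int_0^t\sqrt W$. For $0\le w\le m$ we have $|w'|^2+W(w)\ge|(\Theta\circ w)'|$.

If $s\ge0$, let $w$ be the multiple of $|u|$ with maximum $m$. Then
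$$J(w)\ge2\Theta(m)-\Theta(w(0))+sw(0)^2\ge2\Theta(m)-\Theta(m_s)+sm_s^2 .$$
The last step holds because $st^2-\Theta(t)$ has derivative $2t\big(s-\sqrt{1-(t/m)^{p-2}}\big)$, so its unique minimum on $[0,m]$ is at $m_s$.

If $s<0$, let $w$ be the multiple of $|u|$ with maximum $m_s$. Then
$$J(w)\ge\Theta(m_s)+sw(0)^2\ge\Theta(m_s)+sm_s^2.$$
In both cases, equality forces $w(0)=m_s$ and $|w'|=\sqrt{W(w)}$ almost everywhere.

For $|s|<1$, equality holds for
$$u_s(t)=m\operatorname{sech}^{\frac2{p-2}}\big(\tfrac{p-2}2t-\operatorname{artanh}s\big).$$
This function satisfies $-u_s''+u_s=u_s^{p-1}$ and $u_s'(0)=su_s(0)$. Hence $I_1(u_s)=\|u_s\|_p^p$ and $J(u_s)=\frac{p-2}p\|u_s\|_p^p=f(s)$; the last integral is computed with $u_s'/u_s$ as the new variable. So the lower bounds above equal $f(s)$, and $u_s$ is an optimizer of (3). Every nonzero optimizer has $u(0)\ne0$, because $m_s>0$.

For $s=1$, the lower bound equals $f(1)$ by continuity. Equality would give $w(0)=0$ and $|w'|\le w$. Then $w\equiv0$ by Gronwall's lemma, which is impossible. ∎

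It is classical [12] that $h_\infty$ is attained by a positive, radially decreasing, exponentially decaying solution $\Phi$ of $-\Delta\Phi+\Phi=\Phi^{r-1}$. It satisfies $\|\Phi\|_{H^1}^2=\|\Phi\|_r^r=h_\infty^{r/(r-2)}$. The existence of optimizers in the next lemma is known [3, 8]; we include the short proof.

**Lemma 7.** *With $c_-=\Phi(0)^2/\|\Phi\|_r^r$ and $c_+=h_\infty\|G\|_r^2$,*
$$1+\frac{c_-}\sigma\le\frac{h_\infty}{h(\sigma)}\le1+\frac{c_+}\sigma\qquad(\sigma>0).\tag{4}$$
*The function $h$ is a concave increasing homeomorphism from $[0,\infty)$ onto $[0,h_\infty)$. For $\lambda>0$ and $\sigma\ge0$,*
$$I_2(v):=B(v)+\lambda\|v\|_2^2+(\sigma-\vartheta(\lambda))|q|^2\ \ge\ \Big(\frac r{r-2}\lambda^bg(\sigma)\Big)^{\frac{r-2}r}\|v\|_r^2.\tag{5}$$
*Nonzero optimizers exist, and each of them has $q\ne0$.*

*Proof.* The upper bound in (4) follows from $\|\phi+qG\|_r\le h_\infty^{-1/2}\|\phi\|_{H^1}+|q|\|G\|_r$ and Cauchy–Schwarz.

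For the lower bound, test with $v=\Phi+\sigma^{-1}\Phi(0)G$. Since $\Phi(0)=\int G\Phi^{r-1}$, the numerator in the definition of $h$ is
$$\nu=\|\Phi\|_r^r+\Phi(0)^2/\sigma=\int v\,\Phi^{r-1}\le\|v\|_r\|\Phi\|_r^{r-1}.$$
So $1/h(\sigma)\ge\|v\|_r^2/\nu\ge\nu\|\Phi\|_r^{2-2r}$, which is the lower bound.

As an infimum of nondecreasing affine functions, $h$ is concave and nondecreasing. By (4), $h(0+)=0=h(0)$ and $h<h_\infty=\lim_{\sigma\to\infty}h(\sigma)$. Hence $h$ is continuous and strictly increasing, and optimizers have $q\neq0$.

The constant in (5) equals $\lambda^{2/r}h(\sigma)$, so (5) is the rescaled definition of $h$. For $\sigma=0$, the infimum $h(0)$ is attained by $G$.

For $\sigma>0$, take a minimizing sequence with $\|\phi_n+q_nG\|_r=1$. Along a subsequence, $q_n\to q$, and $\phi_n\to\phi$ weakly in $H^1$ and almost everywhere. Let $t=\|\phi+qG\|_r^r$. The Brezis–Lieb lemma [6] gives $\|\phi_n-\phi\|_r^r\to1-t$. Therefore
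$$h(\sigma)\ge h(\sigma)t^{2/r}+h_\infty(1-t)^{2/r}.$$
Since $h(\sigma)<h_\infty$, this forces $t=1$. So $(\phi,q)$ is an optimizer. ∎

## 4. Proof of Theorem 1

For $z\in Z$ and $U\in\mathcal D_\mu$ we have the identity
$$Q(U)+\lambda\mu=I_1(u)+I_2(v)+M_z(u(0),q),\tag{6}$$
where
$$M_z(\xi,\eta)=(\alpha-x(z))|\xi|^2+(\rho-y(z))|\eta|^2-2\beta\operatorname{Re}(\eta\bar\xi).$$
The form $M_z$ is positive definite if and only if $P(z)>\beta^2$.

**Proposition 8.**

*(a) For each $z\in\mathcal A$ there is $U\in\mathcal D_\mu$ with $2E(U)\le L(z)$.*

*(b) Let $U\in\mathcal D_\mu$ and $E(U)<0$. Then either $E(U)>-e_1$, or there is $z\in\mathcal A$ with $L(z)\le2E(U)$.*

*Proof.* (a) Choose $(\xi,\eta)\ne0$ with $M_z(\xi,\eta)\le0$. By Lemmas 6 and 7, there are optimizers $u$ of (3) and $v$ of (5), one of them possibly zero, with $u(0)=\xi$ and $q=\eta$. Multiply the pair by a constant so that its mass is $\mu$. By (6) and (2),
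$$2E(U)+\lambda\mu\le\Big(I_1(u)-\frac2p\|u\|_p^p\Big)+\Big(I_2(v)-\frac2r\|v\|_r^r\Big)\le\lambda^af(s)+\lambda^bg(\sigma).$$

(b) Define $\lambda$ by
$$Q(U)+\lambda\mu=\|u\|_p^p+\|v\|_r^r.\tag{7}$$
Then $2E(U)=\frac{p-2}p\|u\|_p^p+\frac{r-2}r\|v\|_r^r-\lambda\mu$, so $\lambda>0$. Write
$$\tfrac{p-2}p\|u\|_p^p=\lambda^aX,\qquad \tfrac{r-2}r\|v\|_r^r=\lambda^bY,$$
so that $2E(U)=\lambda^aX+\lambda^bY-\lambda\mu$.

If $Y\ge g_\infty$, take $z=(\lambda,-1,(\rho+\vartheta(\lambda))_+)$. It has $P(z)=0$ and $L(z)\le2E(U)$. So we may assume $Y=g(\sigma)$ for some $\sigma\ge0$.

If $X>f(1)$, or if $X=f(1)$ and $\sigma>0$, then $2E(U)>f(1)\lambda^a-\lambda\mu\ge-2e_1$. So we may assume $X=f(s)$, where either $s<1$, or $s=1$ and $\sigma=0$.

For $z=(\lambda,s,\sigma)$ we now have $L(z)=2E(U)$. Inequalities (3) and (5) become
$$I_1(u)\ge\|u\|_p^p,\qquad I_2(v)\ge\|v\|_r^r .$$
By (6) and (7), $M_z(u(0),q)\le0$. Suppose $M_z$ were positive definite. Then $u(0)=q=0$, and both inequalities would be equalities. Lemmas 6 and 7 would give $U=0$, a contradiction. Hence $P(z)\le\beta^2$, and we are done if $s<1$.

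If $s=1$, then $v=0$ and (3) is strict. So $(\alpha-\sqrt\lambda)|u(0)|^2<0$. Choose $s'\in[-1,1)$ with $s'\sqrt\lambda\ge\alpha$. Then $(\lambda,s',0)\in\mathcal A$ and $L(\lambda,s',0)<2E(U)$. ∎

For small $\lambda$ we have $\rho+\vartheta(\lambda)\le0$, so $(\lambda,-1,0)\in\mathcal A$. At this point $L=-\lambda\mu$. Together with (a), this gives
$$2\mathcal E(\mu)\le\inf_{\mathcal A}L<0.\tag{8}$$

Next fix $\lambda>0$. Let $u$ be the multiple of $u_s(\sqrt\lambda\,\cdot)$ with mass $\mu$. As in the proof of (a),
$$2E(u,0)\le L(\lambda,s,0)+(\alpha-s\sqrt\lambda)|u(0)|^2 .$$
As $s\uparrow1$ we have $u(0)\to0$. Taking the infimum over $\lambda$ gives $\mathcal E(\mu)\le-e_1$.

This proves "$\le$" in the formula of Theorem 1, and (b) proves "$\ge$". A ground state has $E(U)<0$ and $E(U)\le-e_1$, so (b) gives $z\in\mathcal A$ with $L(z)=2\mathcal E(\mu)$. Conversely, such a $z$ gives a ground state by (a). ∎

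## 5. Proof of Theorem 2

**Step 1: unboundedness.** Suppose (H1) fails. Define $s_\lambda$ by $s_\lambda\sqrt\lambda=\alpha-\beta^2/(\rho+\vartheta(\lambda))$. As $\lambda\to\infty$ we have $s_\lambda\to0$, and $(\lambda,s_\lambda,0)\in\mathcal A$ for large $\lambda$. If $p>6$, then $a<1$ and $L\to-\infty$ along this curve. If $p=6$, then
$$L(\lambda,s_\lambda,0)=\lambda(\mu_6-\mu)+(\sqrt3+o(1))\lambda s_\lambda .$$
This tends to $-\infty$ if $\mu>\mu_6$. It also does so if $\mu=\mu_6$ and either $\alpha<0$ or $\alpha=0<\beta$.

Suppose (H2) fails. For large $\lambda$, the point $(\lambda,-1,\rho+\vartheta(\lambda))$ lies in $\mathcal A$. By (4), at this point $L\le\lambda^b(g_\infty-c/\log\lambda)-\lambda\mu$ for some $c>0$. This tends to $-\infty$.

**Step 2: compactness.** Assume (H1) and (H2). There are constants $x_0,y_0$ such that each $z\in\mathcal A$ satisfies $x(z)\ge x_0$ or $y(z)\ge y_0$. Indeed, take any $x_0<\alpha$ and $y_0=\rho-\beta^2/(\alpha-x_0)$. If $\beta=0$ we may also take $(x_0,y_0)=(\alpha,\rho)$. In the last alternative of (H1) we can therefore choose $x_0=0$.

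For $z\in\mathcal A$ with $\lambda$ large, (H1) and (H2) now give
$$S(z)\ge\min\big\{\lambda^af(x_0/\sqrt\lambda),\ \lambda^bg(y_0+\vartheta(\lambda))\big\}\ge\lambda\mu .$$
Let $\ell=\inf_{\mathcal A}L$. By (8) and the bound $L\ge-\lambda\mu$, along a minimizing sequence $\lambda$ stays in a compact subset of $(0,\infty)$. So $\ell>-\infty$. Since $e_1<\infty$ by (H1), we get $\mathcal E(\mu)>-\infty$.

Replacing $\sigma$ by $\min\{\sigma,(\rho+\vartheta(\lambda))_+\}$ keeps a point in $\mathcal A$ and does not increase $L$. Hence some minimizing sequence converges to a point $z\in Z$ with $P(z)\le\beta^2$ and $L(z)=\ell$.

If $\ell<-2e_1$, then $z\in\mathcal A$, because $L\ge-2e_1$ on $\{s=1\}$. If $\ell=-2e_1$, every point of $\mathcal A\cap K$ minimizes $L$ on $\mathcal A$. Theorem 1 therefore gives:
$$\textit{a ground state exists if and only if }\ \mathcal A\cap K\ne\emptyset.\tag{9}$$

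**Step 3: the case $e_2\ge e_1$.** If $p=6$, then $e_1=0$, and $\mathcal A\cap K\neq\emptyset$ by (8). Otherwise $e_2\ge e_1>0$, so $r<4$. Let $\lambda$ attain the second infimum in (1). Then $(\lambda,-1,\sigma)\in K$ for every $\sigma$, and this point lies in $\mathcal A$ for large $\sigma$.

**Step 4: the case $e_2<e_1$.** Here $p<6$. On the closed set $K$ we have
$$\lambda\ge2e_1/\mu,\qquad f(s)\le\mu\lambda^{1-a},\qquad g(\sigma)\le(\lambda\mu-2e_1)\lambda^{-b}.$$
The last right-hand side is less than $g_\infty$ for every $\lambda$, because $e_2<e_1$. By (H2), its limit as $\lambda\to\infty$ is also less than $g_\infty$. So $\sigma$ is bounded on $K$. Also $s\to-1$ as $\lambda\to\infty$ in $K$. Hence
$$K\cap\{\lambda\le\Lambda\}\text{ is compact for each }\Lambda,\qquad x,y\to-\infty\ \text{ as }\lambda\to\infty\text{ in }K.\tag{10}$$
So $x$ and $y$ attain their maxima on $K$, and $P$ attains its minimum.

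The only point of $K$ with $s=1$ is $z_\infty$. By (9), a ground state exists if and only if $P(z)\le\beta^2$ for some $z\in K\setminus\{z_\infty\}$. The point $z_\infty$ is not isolated in $K$, since $(\omega,s,0)\in K$ for all $s$. The assertions of case 2 follow. ∎

## 6. Proof of Theorem 3

We apply a one-dimensional eigenvalue bound in each variable in turn. This is a scalar version of the lifting argument of Laptev and Weidl [10].

For $n>0$, let $N(n)$ be the value of $\frac p{p-2}f(1)$ for the power $2+2/n$:
$$N(n)=(n+1)\Big(1+\frac1n\Big)^n\int_{-1}^1(1-t^2)^ndt=\Big(1+\frac1n\Big)^n\int_0^1\big(1-t^{\frac1{n+1}}\big)^{-1/2}dt .$$
Both factors on the right increase with $n$, and $N(1)=16/3$.

Apply (3) with $s=1$ to translates of functions in $C_c^\infty(\mathbb R)$. By density, for $\psi\in H^1(\mathbb R)$,
$$\|\psi'\|_2^2+\lambda\|\psi\|_2^2\ge\big(N(n)\lambda^{n+1/2}\big)^{\frac1{n+1}}\|\psi\|_{2+2/n}^2 .$$
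Hölder's inequality turns this into Keller's bound [9]: for $V\ge0$,
$$\int_{\mathbb R}\big(|\psi'|^2-V|\psi|^2\big)\ge-\Big(\frac1{N(n)}\int_{\mathbb R}V^{n+1}\Big)^{\frac1{n+1/2}}\|\psi\|_2^2.\tag{11}$$

Now let $a=b>1$ and $V=\Phi^{r-2}$ on $\mathbb R^2$, so that $V^{a+1}=\Phi^r$. Put
$$\widetilde V(t_1)=\Big(\frac1{N(a)}\int_{\mathbb R} V(t_1,t_2)^{a+1}dt_2\Big)^{\frac1{a+1/2}} .$$
Use (11) in $t_2$ with $n=a$, and then in $t_1$ with $n=a-\frac12$:
$$-\|\Phi\|_2^2=\int\big(|\nabla\Phi|^2-V\Phi^2\big)\ge\int\big(|\partial_1\Phi|^2-\widetilde V\Phi^2\big)\ge-\Big(\frac{\|\Phi\|_r^r}{N(a)N(a-\frac12)}\Big)^{1/a}\|\Phi\|_2^2 .$$
We have $\|\Phi\|_r^r=(a+1)g_\infty$ and $N(a-\frac12)=(a+\frac12)f(1)$. Therefore
$$g_\infty\ge\frac{a+1/2}{a+1}N(a)f(1)\ge\frac34\cdot\frac{16}3f(1)=4f(1).$$
By (1), $e_1/e_2=(g_\infty/f(1))^{1/(a-1)}$, and $\frac1{a-1}=\frac{2(p-2)}{6-p}$. ∎

## 7. Proof of Theorem 4

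Put $F(z)=y(z)+\beta^2/(\alpha-x(z))$ on $K$. By (10), $F$ attains its maximum $\rho_c$. Also $F(z_\infty)=\rho_\infty$. Since $\alpha>\alpha_*$, the condition $P(z)\le\beta^2$ is equivalent to $\rho\le F(z)$. Thus
$$\textit{a ground state exists if and only if }\rho\le F(z)\textit{ for some }z\in K\setminus\{z_\infty\}.\tag{12}$$
Since $z_\infty$ is not isolated in $K$, the first assertion follows.

**(a)** Every maximizer of $y$ on $K$ has $s=-1$. Otherwise we could lower $s$, which strictly lowers $L$, and then raise $\sigma$. So $x<0$ at each maximizer of $y$, whereas $\alpha_*\ge x(z_\infty)=\sqrt\omega>0$. Hence no point maximizes both $x$ and $y$. This gives $\rho_c<\rho_*+k^\star$ for $\beta>0$.

Let $\rho_*-c_1$ be the largest value of $y$ among the maximizers of $x$. Let $-c_2$ be the largest value of $x$ among the maximizers of $y$. Both exist by (10), and $c_1,c_2>0$. If $z_\beta$ maximizes $F$, then
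$$\frac1{\alpha+c_2}\le\frac{\rho_c-\rho_*}{\beta^2}\le\frac1{\alpha-x(z_\beta)},\qquad \rho_*-c_1\le\rho_c-k^\star\le y(z_\beta).\tag{13}$$
In particular $\rho_c>\rho_*$. By (10) and (13), the points $z_\beta$ stay in a compact set.

As $\beta\to0$, we have $y(z_\beta)\ge\rho_*-k^\star\to\rho_*$. Hence $\limsup x(z_\beta)\le-c_2$.

The inequality $F(z_\beta)\ge\rho_*-c_1+k^\star$ gives
$$\frac1{\alpha-\alpha_*}-\frac1{\alpha-x(z_\beta)}\le\frac{c_1}{\beta^2}.$$
So as $\beta\to\infty$ we have $x(z_\beta)\to\alpha_*$, and hence $\limsup y(z_\beta)\le\rho_*-c_1$. Both expansions now follow from (13).

**A normal form for $K$.** Put
$$w=\sqrt{\omega/\lambda},\qquad D(w)=1-aw^{2a-2}+(a-1)w^{2a},\qquad d(s)=1-\frac{f(s)}{f(1)} .$$
Since $\mu=af(1)\omega^{a-1}$ and $2e_1=(a-1)f(1)\omega^a$,
$$z\in K\iff \frac{\lambda^{b-a}g(\sigma)}{f(1)}+D(w)\le d(s).\tag{14}$$
We have $D(0)=1$, $D(1)=0$ and $D'(w)=-2a(a-1)w^{2a-3}(1-w^2)$. So $D(w)\sim2a(a-1)(1-w)^2$ as $w\to1$. By the definition of $f$ and by (4),
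$$d(1-\varepsilon)\asymp\varepsilon^{\frac p{p-2}}\quad(\varepsilon\to0),\qquad g(\sigma)\asymp\sigma^{\frac r{r-2}}\quad(\sigma\to0).\tag{15}$$

**(b)** Here $p\le r\le4$, so $a\ge3/2$. On $(0,1)$, the ratio $d'(s)/D'(s)$ is a positive multiple of $(s^{-2}-1)^{a-3/2}$, which is nonincreasing. The quotient $d(s)/D(s)$ is the average of this ratio over $(s,1)$ with weight $-D'$. So it is nonincreasing too. Its value at $0$ is $1/2$, and therefore
$$d(s)\le\tfrac12D(s)\qquad(0\le s\le1).\tag{16}$$

Suppose $z\in K$ and $x(z)\ge\sqrt\omega$, that is, $s\ge w$. Then $D(s)\le D(w)\le d(s)\le\frac12D(s)$, so $s=1$. Thus $\alpha_*=\sqrt\omega$, in agreement with [4], and this maximum is attained only at $z_\infty$.

On $K\setminus\{z_\infty\}$ put
$$\xi=\sqrt\omega-x=\sqrt\lambda\,(w-s)>0,\qquad \zeta=y+\vartheta(\omega)=\sigma+\frac{\log w}{2\pi}.$$
Since $z_\infty$ is the only maximizer of $x$, the maximum of $\zeta$ is $c_1>0$. We claim that $\zeta/\xi$ is bounded above.

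Outside any neighbourhood of $z_\infty$, (10) shows that $\xi$ is bounded away from zero. Near $z_\infty$, put $\varepsilon=1-s$. By (14) and (16), $D(w)\le\frac12D(s)$. Since $1/\sqrt2<3/4$, this gives $|1-w|\le\frac34\varepsilon$ close to $z_\infty$. Hence $\xi\ge\frac14\sqrt\lambda\,\varepsilon$. Also $\frac p{p-2}\ge\frac r{r-2}$, so (14) and (15) give $\sigma=O(\varepsilon)$. Thus $\zeta=O(\varepsilon)$, and the claim follows.

A direct computation gives
$$F(z)-F(z_\infty)=\frac{\xi}{A(A+\xi)}\Big(A^2\frac\zeta\xi+A\zeta-\beta^2\Big).$$
Define $\beta_0^2=\sup_{K\setminus\{z_\infty\}}(A^2\zeta/\xi+A\zeta)$. Then $0<\beta_0^2\le C(A+A^2)$. The point $z_\infty$ maximizes $F$ if and only if $\beta\ge\beta_0$, and it is the only maximizer if $\beta>\beta_0$. Now apply (12).

**(c)** Let $z_\varepsilon=(\omega,1-\varepsilon,\sigma_\varepsilon)$, where $\sigma_\varepsilon$ gives equality in (14). Since $p>r$, (15) gives $\sigma_\varepsilon/\varepsilon\to\infty$ as $\varepsilon\to0$. Hence
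$$F(z_\varepsilon)-F(z_\infty)=\sigma_\varepsilon-O(\varepsilon)>0$$
for small $\varepsilon$. So $z_\infty$ does not maximize $F$, and (12) concludes the proof. ∎

## 8. Proof of Theorem 5

**(a)** The line $T_\mu(\lambda)=\lambda\mu-2e_1(\mu)$ is tangent to the convex function $f(1)\lambda^a$ at $\omega(\mu)$. By (9), $\mu\in\mathcal N$ if and only if $S(z)>T_\mu(\lambda)$ for all $z\in\mathcal A$.

Suppose $\mu_1<\mu<\mu_2$, with $\mu_1,\mu_2\in\mathcal N$ and $\mu\notin\mathcal N$. Put $\omega_i=\omega(\mu_i)$. Choose $z_0=(\lambda_0,s_0,\sigma_0)\in\mathcal A$ with $S(z_0)\le T_\mu(\lambda_0)$. We have $T_\mu\le T_{\mu_1}$ on $(0,\omega_1]$ and $T_\mu\le T_{\mu_2}$ on $[\omega_2,\infty)$. So $\omega_1<\lambda_0<\omega_2$.

For $k>0$ define
$$Y(k)=\sup\big\{\sigma-\vartheta(k^2):\ \sigma\ge0,\ S(k^2,s_0,\sigma)\le f(1)k^{2a}\big\}\in(-\infty,\infty].$$
Since $S(z_0)\le T_\mu(\lambda_0)\le f(1)\lambda_0^a$, we have $y(z_0)\le Y(\sqrt{\lambda_0})$.

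We show that $Y$ is convex. The constraint in its definition reads $h(\sigma)\le ck^\eta$, where $c>0$ is independent of $k$ and $\eta=2(a-b)\frac{r-2}r$. Inequality (5) has an optimizer of charge $1$. Therefore
$$Y(k)=\sup_{v:\,q=1}\Big\{ck^{\eta+4/r}\|v\|_r^2-B(v)-k^2\|v\|_2^2\Big\}.$$
The dilation $v\mapsto v(k^j\,\cdot)$ preserves the charge and adds $\frac j{2\pi}\log k$ to $B$. So for every real $j$,
$$Y(k)=\sup_{v:\,q=1}\Big\{ck^{\eta+4(1-j)/r}\|v\|_r^2-B(v)-\frac j{2\pi}\log k-k^{2-2j}\|v\|_2^2\Big\}.$$

* If $r\le r^\star$, then $\eta\le0$, and we take $j=1$.
* If $r\ge p$, then $a-b\ge\frac12$, so $\eta+2/r\ge1$, and we take $j=\frac12$.

In both cases each function in braces is convex in $k$. Hence $Y$ is convex.

Let $k_i=\sqrt{\omega_i}$. Every point $(\omega_i,s_0,\sigma)$ allowed in the definition of $Y(k_i)$ satisfies $S\le T_{\mu_i}(\omega_i)$. It is therefore not in $\mathcal A$. As $s_0<1$, it has $P>\beta^2$, and in particular $y<\rho$. So the supremum $Y(k_i)$ is finite and attained, and
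$$\big(\alpha-s_0k_i,\ \rho-Y(k_i)\big)\in\mathcal C:=\{(t_1,t_2)\in(0,\infty)^2:\ t_1t_2>\beta^2\},\qquad i=1,2.$$
The set $\mathcal C$ is convex and is preserved by increasing $t_2$. Since $Y$ is convex and $k_1<\sqrt{\lambda_0}<k_2$, we get $(\alpha-x(z_0),\rho-y(z_0))\in\mathcal C$. This contradicts $z_0\in\mathcal A$.

**(b)** Fix $p$ and let $r\downarrow r^\star$, so that $\delta:=2(a-b)\downarrow0$. We find $\alpha$, $\beta$ and three masses such that $\rho_c$ is strictly largest at the middle mass.

*Step 1: a window in which $\log g$ is almost affine.* By Lemma 7, $\sigma\mapsto\log(g_\infty/g(\sigma))$ is a convex decreasing bijection of $(0,\infty)$. So is its inverse $\Sigma$. By (4),
$$c_-\le\Sigma(t)\big(e^{t(r-2)/r}-1\big)\le c_+ .$$
For $r$ near $r^\star$, both $h_\infty$ and $\|G\|_r$ are uniformly bounded above. Also $\Phi(0)\ge1$, by the equation for $\Phi$ at its maximum. Hence $\Sigma(t)\asymp1/t$ on $(0,1]$, uniformly in $r$. By convexity, the right derivative satisfies $-\Sigma'(t)\asymp t^{-2}$ for small $t$, again uniformly.

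So the monotone function $\log(-\Sigma')$ has uniformly bounded oscillation on $[\delta^{2/3},2\delta^{2/3}]$. Split this interval into $\lfloor\delta^{-1/6}\rfloor$ equal parts, each of length at least $\delta^{5/6}$. On one part the oscillation is $O(\delta^{1/6})$. Let $t_\delta$ be its midpoint, and put $m_\delta=-\delta\Sigma'(t_\delta)\asymp\delta^{-1/3}$. Then $m_\delta\to\infty$ and
$$\Sigma_\delta(\tau):=\frac{\Sigma(t_\delta+\delta\tau)-\Sigma(t_\delta)}{m_\delta}\longrightarrow-\tau\quad\text{locally uniformly on }\mathbb R.\tag{17}$$

*Step 2: the masses.* Define $\bar k$ by $f(1)\bar k^{\delta}=g_\infty e^{-t_\delta}$. Fix $\kappa\in[\frac12,2]$, and let $\mu(\kappa)$ be the mass with $\sqrt\omega=\kappa\bar k$. By (14), a point lies in $K$ if and only if $D(w)\le d(s)$ and $g(\sigma)\le g_\infty e^{-t_\delta-\delta\tau}$, where
$$\tau=\log(w/\kappa)+\Lambda/\delta,\qquad \Lambda=-\log\big(d(s)-D(w)\big)\in[0,\infty].$$
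On $K$, the variable $w$ is bounded above, since $D(w)\le1$. Also $e^{-\Lambda}\le aw^{2a-2}$, so $\log w\ge-C_0(1+\Lambda)$ with $C_0=C_0(p)$. Thus
$$\tau\ge-C_0-\log2+(\delta^{-1}-C_0)\Lambda.\tag{18}$$
For small $\delta$ it follows that $t_\delta+\delta\tau\ge t_\delta/2$. The condition on $\sigma$ is then $\sigma\le\Sigma(t_\delta+\delta\tau)$, with the convention $\Sigma(\infty)=0$. In particular, $\sigma$ is bounded on $K$. By Step 3 of Section 5, this implies $e_2<e_1$.

*Step 3: the junction.* By (14), $\alpha_*/\sqrt\omega=\max\{s/w:\ D(w)\le d(s)\}$, which depends only on $p$. Put
$$R=1+2\alpha_*/\sqrt\omega\ge3,\qquad \alpha=R\bar k,\qquad \beta^2=(R+1)^2m_\delta\bar k .$$
These choices do not depend on $\kappa$, and $\alpha-x\ge\bar k$ on $K$. For $z\in K$,
$$\frac{F(z)-\Sigma(t_\delta)+\vartheta(\bar k^2)}{m_\delta}\le\Sigma_\delta(\tau)+\frac{\log(w/\kappa)}{2\pi m_\delta}+\frac{(R+1)^2}{R-s\kappa/w}.\tag{19}$$
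Equality holds at the point $w=1$, $s=-1$, $\sigma=\Sigma(t_\delta-\delta\log\kappa)$ of $K$. The last two terms of (19) are uniformly bounded above.

Consider any sequence of points of $K$ with $\delta\to0$. After passing to a subsequence, one of two cases occurs.

* $\tau\to\infty$. Then the right side of (19) tends to $-\infty$, by (17) and the monotonicity of $\Sigma_\delta$.
* $\tau$ stays bounded. Then $\Lambda\to0$ by (18). So $(w,s)\to(1,-1)$ and $\liminf\tau\ge-\log\kappa$.

It follows that
$$\frac{\rho_c(\mu(\kappa))-\Sigma(t_\delta)+\vartheta(\bar k^2)}{m_\delta}\longrightarrow H(\kappa):=\log\kappa+\frac{(R+1)^2}{R+\kappa}.$$
We have $H'(1)=0$ and $H''(1)=-1+\frac2{R+1}<0$. Fix $\kappa_-<1<\kappa_+$ in $[\frac12,2]$ with $H(\kappa_\pm)<H(1)$. For all small $\delta$ we can choose $\rho$ with
$$\max_\pm\rho_c(\mu(\kappa_\pm))<\rho<\rho_c(\mu(1)).$$
By Theorem 4, $\mu(\kappa_\pm)\in\mathcal N$ and $\mu(1)\notin\mathcal N$. Since $\mu(\kappa_-)<\mu(1)<\mu(\kappa_+)$, the set $\mathcal N$ is not an interval. ∎
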